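\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\overline{\mathcal G}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{SHARP MINIMAX BOUNDS FOR THE VOLATILITY\\ OF A DISCRETELY SAMPLED L\'EVY PROCESS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the asymptotic minimax accuracy, constant included, with which the scale of a Wiener or symmetric stable process can be estimated in the presence of unknown and less active L\'evy jumps, at any sampling frequency.
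\end{abstract}

\noindent\emph{AMS subject classifications.} Primary 62M05, 62C20; secondary 60G51, 31A05.

\noindent\emph{Key words.} Jumps, discrete sampling, efficiency, exact constants, obstacle problem.

\section{Introduction.}

This paper returns to a problem studied by A\"{\i}t-Sahalia and Jacod \cite{AJ}. The L\'evy process
\begin{equation}\label{model}
X_t=\sigma W_t+Y_t
\end{equation}
is observed at the times $\Delta_n,\dots,n\Delta_n$, and the volatility $\sigma$ is to be estimated. Here $W$ is symmetric stable of index $\beta$, so a Wiener process when $\beta=2$. The process $Y$ is independent of $W$ and has no Gaussian part. All we know about its law is that, for $x\le1$, jumps larger than $x$ arrive with intensity at most $\zeta x^{-\alpha}$, where $\alpha<\beta$. The estimators of \cite{AJ} have error of order $n^{-1/2}+\Delta_n^{1-\alpha/\beta}$ when $Y$ is symmetric, and the bound obtained for general $Y$ is larger. That paper asks whether the latter bound is optimal, and whether estimators of another kind can improve on either.

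Our aim is to answer these questions, and to find the best constant as well as the best rate. Put $\eps_n=\zeta\Delta_n^{1-\alpha/\beta}$. Whether or not $Y$ is symmetric, the minimax rate is
\begin{equation}\label{rate}
\bar r_n=\frac1{\sqrt n}+\frac{\eps_n}{\big(\log(e+n\eps_n^2)\big)^{1-\alpha/\beta}},
\end{equation}
and one estimator attains it for all $\alpha$ and $\zeta$. Uniformly efficient estimators exist if and only if $n\eps_n^2\to0$. When $n\eps_n^2$ is bounded, the constant is the value of a convex bias--variance problem. When $n\eps_n^2\to\infty$, the minimax error is equivalent to
\[
\frac{\kappa(\alpha,\beta)\,\sigma^{1-\alpha}}{\beta}\;\frac{\eps_n}{\big(\Lambda\log(n\eps_n^2)\big)^{1-\alpha/\beta}},
\]
where $\kappa$ is the best constant in an inequality of Bernstein type. The factor $\Lambda$ equals $1$ if $\beta<2$. If $\beta=2$ it comes from an obstacle problem in the half-plane, and it moves from $1$ to $4/\pi$ as the sampling becomes faster. Thus, in the Brownian case, the usual frequency cut-off for the empirical characteristic function gives the right rate but in general not the right constant.

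The closest earlier result is that of Jacod and Reiss \cite{JR}. For $\beta=2$ and $\Delta_n=1/n$ they found the rate (\ref{rate}), up to constants, over the L\'evy processes with $\int(|x|^\alpha\wedge1)F(dx)$ bounded. Liu \cite{Liu} shows that for $\alpha>1$ this rate cannot be attained over general It\^o semimartingales, and a nearly minimax data-driven frequency is given in \cite{Pap}. For $\beta=2$, efficient estimators are known when the jumps have low activity \cite{Man} or are stable-like \cite{JT}. The rate (\ref{rate}) with $\alpha=0$, $\beta=2$ also governs variance estimation in the sparse Gaussian mean model \cite{CCNT,KG}. In deconvolution, Butucea and Matias \cite{BM} estimate the scale of a stable noise, with exact constants over certain classes defined through Fourier transforms, and \cite{BT} obtains exact constants when the bias dominates. To our knowledge, the rate for $\beta<2$ at a general sampling frequency is new, as are the constants for all $\beta$ outside the efficient regime.

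Several of our tools are borrowed. Estimating $\sigma$ from the modulus of the empirical characteristic function at a high frequency is the method of \cite{BM,JR}. Combining frequencies to approach efficiency goes back to \cite{FM}. The criterion of equal-tailed confidence limits is Huber's \cite{Hub}. The duality between two-point lower bounds and bias--variance problems is developed in \cite{DL,Don,PW}, and \cite{PW} combines it with complex analysis.

Section \ref{s:set} describes the setting, and Section \ref{s:ext} the extremal problems which give the constants. Section \ref{s:ad} deals with the case where $\alpha$ and $\zeta$ are unknown. Section \ref{s:main} contains the main theorem and its proof. Two examples follow in Sections \ref{s:ex1} and \ref{s:ex2}.

\section{The setting.}\label{s:set}

We fix $0\le\alpha<\beta\le2$, $\zeta>0$, and a nondegenerate compact interval $\Theta\subset(0,\infty)$. The index $\beta$ is known. The sequence $\Delta_n\in(0,1]$ is arbitrary and need not tend to $0$. Positive constants $C,c$ may change from line to line, and do not depend on $n$ or on the unknown parameters. The norm $\|g\|_{C^k}$ is the sum of the sup-norms of $g,\dots,g^{(k)}$ on $\R$.

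We normalize $W$ by $\E e^{iuW_t}=e^{-t|u|^\beta/2}$. The density $h$ of $W_1$ is smooth and positive, and $h(x)\ge c(1+|x|)^{-3}$ if $\beta<2$. The score for the scale is $\ell_0(x)=-1-xh'(x)/h(x)$, and $\cI(\beta)=\E\,\ell_0(W_1)^2$. As in \cite{AJ}, the law $G$ of $Y_1$ ranges over the class $\cG(\zeta,\alpha)$ of infinitely divisible laws with no Gaussian part, arbitrary drift, and a L\'evy measure $F$ such that $F(|x|>t)\le\zeta t^{-\alpha}$ for $t\in(0,1]$. The law of $X$ is $\PP_{\sigma,G}$.

Theorems 4 and 5 of \cite{AJ} give, for $\Delta_n\to0$, the uniform error bounds
\begin{equation}\label{old}
n^{-1/2}+\Delta_n^{\frac{2(\beta-\alpha)}{\beta(2+\alpha)}}\quad\text{on }\cG(\zeta,\alpha),\qquad
n^{-1/2}+\Delta_n^{\frac{\beta-\alpha}{\beta}}\quad\text{for symmetric }G.
\end{equation}
When the second term is negligible they also give a central limit theorem. Its variance can be made equal to the efficient one, $\sigma^2/\cI(\beta)$, when $G$ is symmetric and $\beta<2$, and arbitrarily close to it otherwise.

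We work with the i.i.d.\ variables $\xi_j=\Delta_n^{-1/\beta}(X_{j\Delta_n}-X_{(j-1)\Delta_n})$. Put $\theta=\sigma^\beta$. Then $\xi_j$ has the law of $\theta^{1/\beta}W_1$ plus an independent infinitely divisible variable, with arbitrary drift and with a L\'evy measure $\nu$ subject only to
\begin{equation}\label{tail}
\nu(|x|>t)\le\eps\,(t\wedge T)^{-\alpha}\qquad(t>0),
\end{equation}
where $\eps=\eps_n$ and $T=\Delta_n^{-1/\beta}$. Drifts always refer to the truncation $1_{\{|x|\le1\}}$. The characteristic function $\varphi$ of $\xi_j$ satisfies
\begin{equation}\label{cf}
-\log|\varphi(u)|=\frac{\theta|u|^\beta}2+\int(1-\cos ux)\,\nu(dx),\qquad
\int(1\wedge u^2x^2)\,\nu(dx)\le C\eps(1+|u|^\alpha).
\end{equation}
We write $\widehat\varphi_n(u)=n^{-1}\sum_je^{iu\xi_j}$, so that $\E|\widehat\varphi_n(u)-\varphi(u)|^2\le1/n$.

Next we introduce a measure of bias. Let $\cN$ be the set of symmetric measures on $\R\setminus\{0\}$ with $\nu(|x|>t)\le t^{-\alpha}$ for all $t>0$. If $K$ is an even $C^2$ function with $K(0)=0$, with positive and negative parts $K^\pm$, we set
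\[
B^\pm(K)=\sup_{\nu\in\cN}\int K^\pm\,d\nu,\qquad B(K)=B^+(K)+B^-(K).
\]
For $\alpha=0$ this is $B(K)=\sup K-\inf K$. The following properties are immediate:
\begin{equation}\label{Bprop}
B^\pm(K(U\cdot))=U^\alpha B^\pm(K),\qquad |K(x)|\le B(K)|x|^\alpha,\qquad B(K)\le C\|K\|_{C^2}.
\end{equation}
Moreover $B$ does not increase when $K$ is multiplied by an even function with values in $[0,1]$, and by Fatou's lemma it is lower semicontinuous for pointwise convergence. If $\nu$ satisfies (\ref{tail}), splitting it at $|x|=T$ gives
\begin{equation}\label{bias}
\pm\int K(Ux)\,\nu(dx)\le\eps U^\alpha\Big(B^\pm(K)+\|K\|_\infty(UT)^{-\alpha}1_{\{\alpha>0\}}\Big).
\end{equation}

\section{About two extremal problems.}\label{s:ext}

\subsection{Bias against variance.}

Let $\cM$ be the set of finite signed measures $\mu$ with compact support in $[0,\infty)$ and $\int u^\beta\mu(du)=1$. We set
\[
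K_\mu(x)=\int(1-\cos ux)\,\mu(du),\qquad f_\mu(x)=\int e^{u^\beta/2}\cos(ux)\,\mu(du),\qquad s(\mu)=2\sqrt{\operatorname{Var}f_\mu(W_1)},
\]
so that $K_\mu=(f_\mu*h)(0)-f_\mu*h$. For $a>0$ and $\lambda\ge0$ define
\begin{equation}\label{omega}
\omega(a,\lambda)=\inf_{\mu\in\cM}\big(a\,s(\mu)+\lambda B(K_\mu)\big),\qquad
\kappa=\kappa(\alpha,\beta)=\inf_{\mu\in\cM,\ \operatorname{supp}\mu\subset[0,1]}B(K_\mu).
\end{equation}
The normalization of $\mu$ can be read from $K_\mu$. Put $DK=K''(0)$ if $\beta=2$, and $DK=c_\beta\int K(x)|x|^{-1-\beta}dx$ if $\beta<2$, with $c_\beta$ such that $D(1-\cos)=1$. Then $DK_\mu=\int u^\beta\mu(du)$.

\begin{lemma}\label{l:om}
a) We have $0<\kappa<\infty$.

b) The function $\omega$ is continuous, homogeneous of degree one, and concave and nondecreasing in $\lambda$. Moreover $\omega(a,0)=a\beta/\sqrt{\cI(\beta)}$.
\end{lemma}

\begin{proof}
a) The choice $\mu=\delta_1$ shows that $\kappa<\infty$. Let $\Gamma$ be a Schwartz function whose Fourier transform is $1$ on $[-1,1]$. If $\mu$ is supported in $[0,1]$, then $K=K_\mu$ equals $K*\Gamma$, so (\ref{Bprop}) gives $|K''|\le CB(K)$ on $[-1,1]$. Hence $|K(x)|\le CB(K)(x^2\wedge|x|^\alpha)$, and $1=DK\le CB(K)$.

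b) The first sentence holds because $\omega$ is an infimum of linear functions with nonnegative coefficients. Continuity at $\lambda=0$ follows from upper semicontinuity and monotonicity. Differentiating $\E f_\mu(\sigma W_1)$ at $\sigma=1$ gives $\E(f_\mu\ell_0)(W_1)=-\frac\beta2\int u^\beta d\mu$. Since $\ell_0$ is centered, $s(\mu)\ge\beta/\sqrt{\cI(\beta)}$ on $\cM$. The cosines span a dense subspace of the even functions in $L^2(h)$, by uniqueness of Fourier transforms. So $f_\mu$ can approach $-\beta\ell_0/(2\cI(\beta))$, and the bound is sharp.
\end{proof}

\subsection{An obstacle problem.}

Write $z=x+iy$. For $m\in[0,\infty]$ put
\[
Q_m(z)=\tfrac12\big(1+y^2+(x^2\wedge m)\big).
\]
Let $\cV_m$ be the set of continuous functions $v$ on $\{y\ge0\}$ which are subharmonic in $\{y>0\}$, vanish on $\R$, and satisfy $0\le v\le Q_m$. We define
\begin{equation}\label{Lam}
\Lambda(m)=\Big(\sup_{v\in\cV_m}\ \liminf_{z\to0,\ y>0}\frac{v(z)}y\Big)^2,\qquad
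\Lambda_\beta(m)=\begin{cases}1&\text{if }\beta<2,\\ \Lambda(m)&\text{if }\beta=2.\end{cases}
\end{equation}
For the standard facts on subharmonic functions used below, see \cite{Ran}.

\begin{lemma}\label{l:Lam}
a) There are absolute constants $r_0,C$ such that $v(z)\le(\sqrt{\Lambda(m)}+C|z|)\,y$ for all $v\in\cV_m$ and $|z|\le r_0$.

b) The function $\Lambda$ is continuous and nondecreasing on $[0,\infty]$. We have $\Lambda(0)=1$, $\Lambda(m)>1$ for $m>0$, and $\Lambda(\infty)=4/\pi$.
\end{lemma}

\begin{proof}
a) On the unit half-disc $v\le1$, so $v$ is at most the harmonic measure of the arc, which is at most $Cy$ for $|z|\le1/2$. Hence $v\le1/2$ for $|z|\le2r_0$, with $r_0$ absolute. In this smaller half-disc, replace $v$ by the harmonic function with the same boundary values. The resulting $\tilde v\ge v$ is still in $\cV_m$, because $Q_m\ge1/2$. By reflection it extends to a bounded odd harmonic function on the disc, so $|\tilde v(z)/y-\partial_y\tilde v(0)|\le C|z|$ for $|z|\le r_0$. Finally $\partial_y\tilde v(0)\le\sqrt{\Lambda(m)}$.

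b) Monotonicity is clear. Continuity on $[0,\infty)$ follows from $Q_{m'}\le(1+|m-m'|)Q_m$. The function $y$ lies in $\cV_0$, and the maximum principle in the strip $0<y<1$ gives $v\le y$ there for every $v\in\cV_0$. So $\Lambda(0)=1$.

Let $m>0$ and $g(z)=4\wedge\log(|z+i|/|z-i|)$. This function is superharmonic, with $0\le g\le Cy$, and $g\sim2y$ as $z\to0$. Near $z=i$ we have $3y-g<0$. Away from $i$ we have $Q_m-y\ge c(1+y)$. Hence $y+\eta(3y-g)\in\cV_m$ for small $\eta>0$, and $\Lambda(m)\ge(1+\eta)^2$.

Now let $m=\infty$. Put $\varrho=\sqrt{2/\pi}$ and $\Omega=\{y>0,\ y^2-x^2<\varrho^2\}$. The function $k(z)=\sqrt{2\varrho^2+z^2}$ is holomorphic in $\Omega$, with positive real part. Define
\[
v_\infty(z)=\Im\int_0^zk(w)\,dw\quad\text{on }\overline\Omega,\qquad v_\infty=Q_\infty\quad\text{elsewhere}.
\]
On the hyperbola $y^2-x^2=\varrho^2$ we have $k=y+ix$, so $\nabla v_\infty=(\Im k,\Re k)=\nabla Q_\infty$ there. Also $v_\infty(i\varrho)=\varrho^2(\frac12+\frac\pi4)=Q_\infty(i\varrho)$. Thus $v_\infty$ is $C^1$ and subharmonic. In $\Omega$ we have $\Re k^2>|y^2-x^2|$ and $\Im k^2=2xy$. Therefore $2(\Re k)^2=|k^2|+\Re k^2>2y^2$, so $Q_\infty-v_\infty$ decreases to $0$ along vertical segments. It follows that $v_\infty\in\cV_\infty$, and its slope at $0$ is $k(0)=2/\sqrt\pi$.

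For any $v\in\cV_\infty$, the function $v-v_\infty$ is subharmonic in $\Omega$, nonpositive on $\partial\Omega$, and $O(1+|z|^2)$. Each half $\Omega\cap\{\pm x>0\}$ lies in a sector of opening $\pi/4$, and $v-v_\infty\le1$ on its boundary. By the Phragm\'en--Lindel\"of principle $v-v_\infty$ is bounded above in $\Omega$, and hence nonpositive. So $\Lambda(\infty)=4/\pi$.

It remains to check continuity at $\infty$. Given $\eta,\eta'\in(0,1)$, take a smooth compactly supported $\chi$ with values in $[0,1]$, equal to $1$ on the unit disc, and with $|z||\nabla\chi|+|z|^2|\nabla^2\chi|\le\eta'$. A slowly varying function of $\log|z|$ will do. Since $|\nabla v_\infty|\le C(1+|z|)$, the Laplacian of $v=(1-\eta)\chi v_\infty+\eta y^2/2$ is at least $\eta-C\eta'$, which is positive for small $\eta'$. We have $v\le Q_\infty$ everywhere, and $v\le Q_0$ off the support of $\chi$. Hence $v\in\cV_m$ for large $m$, and then $\Lambda(m)\ge(1-\eta)^2\,4/\pi$.
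\end{proof}

\section{Estimation of $\sigma$ when $\alpha$ and $\zeta$ are unknown.}\label{s:ad}

By (\ref{cf}), the quantity $-2|u|^{-\beta}\log|\varphi(u)|$ is never below $\theta$. This suggests taking the smallest of a family of approximate upper confidence limits, as in Lepski's method; compare also \cite{KG}. With $\log0=-\infty$, put
\[
\widetilde\theta_n=\min_{1\le j\le n}\ \Big\{-\frac2j\log\Big(|\widehat\varphi_n(j^{1/\beta})|-\frac j{\sqrt n}\Big)^+\Big\},\qquad\widetilde\sigma_n=\widetilde\theta_n^{1/\beta}.
\]
This estimator has no tuning parameter.

\begin{theorem}\label{t:ad}
For all $\alpha\in[0,\beta)$ and $\zeta>0$, with $\bar r_n$ given by (\ref{rate}),
\[
\lim_{A\to\infty}\ \limsup_{n}\ \sup_{\sigma\in\Theta,\ G\in\cG(\zeta,\alpha)}\PP_{\sigma,G}\big(|\widetilde\sigma_n-\sigma|>A\bar r_n\big)=0.
\]
\end{theorem}

\begin{proof}
Fix an integer $J$. With probability at least $1-\sum_j(j\vee J)^{-2}\ge1-2/J$, we have $|\widehat\varphi_n-\varphi|(j^{1/\beta})\le(j\vee J)/\sqrt n$ for all $j$. We work on this event. Since $|\varphi(j^{1/\beta})|\le e^{-\theta j/2}$, the terms of the minimum with $j\ge J$ are at least $\theta$, and the others are at least $\theta-C_J/\sqrt n$.

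By (\ref{cf}), $|\varphi(j^{1/\beta})|\ge e^{-C_0j}$ for some $C_0$. Take $j=\lceil\log(e+n\eps_n^2)/(8C_0)\rceil$. Then $je^{C_0j}/\sqrt n\le C(e+n\eps_n^2)^{1/4}/\sqrt n\le C\bar r_n$, and $\bar r_n\to0$. So for large $n$ the $j$th term is at most $\theta+C\eps_nj^{\alpha/\beta-1}+C_J\bar r_n\le\theta+C'_J\bar r_n$.
\end{proof}

\section{Estimation of $\sigma$ with the optimal constant.}\label{s:main}

We now suppose that $\alpha$ and $\zeta$ are given. We distinguish \emph{Case 1}, where $n\eps_n^2$ is bounded, from \emph{Case 2}, where $n\eps_n^2\to\infty$. Every subsequence has a further subsequence of one of these types. In Case 2 we put
\[
L=L_n=\log(n\eps_n^2),\qquad M=M_n=\log^+(1/\eps_n).
\]

\subsection{Construction of the estimators.}\label{ss:con}

The first $n_0$ increments provide a preliminary estimator $S$, which we project on a compact subinterval of $(0,\infty)$ containing $\Theta$ in its interior. Unless stated otherwise, $n_0=\lceil\sqrt n\rceil$ and $S=\widetilde\sigma_{n_0}$. We divide the remaining $\xi_j$ by $S$. Conditionally on the first $n_0$ increments, these new variables follow the model of Section \ref{s:set} with
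\begin{equation}\label{red}
\theta=(\sigma/S)^\beta,\qquad\eps=\eps_nS^{-\alpha},\qquad T=\Delta_n^{-1/\beta}/S.
\end{equation}
We call this the \emph{reduced model}, and keep the notation $\xi_j,n,\varphi,\widehat\varphi_n$ for it. An estimator $\widehat\theta$ in this model yields $\widehat\sigma_n=S(\widehat\theta^+)^{1/\beta}$.

Our first family of estimators is indexed by $\mu\in\cM$:
\begin{equation}\label{spec}
\widehat\theta(\mu)=-2\int\log\big(|\widehat\varphi_n(u)|\vee n^{-1}\big)\,\mu(du)-\eps\,(B^+-B^-)(K_\mu).
\end{equation}
The last term centers the range of possible biases. These estimators do not depend on the drift, and they suffice except in Case 2 with $\beta=2$. For that case we also use
\begin{equation}\label{ker}
\widehat\theta=1+\frac2{g''(0)}\Big(\frac1n\sum_jf(\xi_j)-g(0)\Big)-\eps U^{\alpha-2}(B^+-B^-)(K_\mu),\qquad g=f*h,
\end{equation}
where $f$ and $U$ are given by Lemma \ref{l:ker} below, and where the $\xi_j$ are first centered at a sample median.

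\subsection{The asymptotic minimax bound.}

For a function $r:\Theta\to(0,\infty)$, let
\[
\cR_n(r)=\inf_{\widehat\sigma}\ \sup_{\sigma\in\Theta,\ G\in\cG(\zeta,\alpha)}\ \max\Big\{\PP_{\sigma,G}\big(\widehat\sigma-\sigma>r(\sigma)\big),\ \PP_{\sigma,G}\big(\sigma-\widehat\sigma>r(\sigma)\big)\Big\},
\]
the infimum being over all estimators based on the $n$ increments. Fix $p\in(0,1/2)$. Let $\Phi$ be the standard normal distribution function and $z_p=\Phi^{-1}(1-p)$. Define
\begin{equation}\label{rn}
r_n(\sigma)=\begin{cases}
\dfrac\sigma\beta\ \omega\Big(\dfrac{z_p}{\sqrt n},\ \dfrac{\eps_n}{\sigma^\alpha}\Big)&\text{in Case 1},\\[4mm]
\dfrac{\kappa\,\sigma^{1-\alpha}}\beta\ \dfrac{\eps_n}{\big(\Lambda_\beta(M_n/L_n)\,L_n\big)^{1-\alpha/\beta}}&\text{in Case 2}.
\end{cases}
\end{equation}

\begin{theorem}\label{t:main}
Let $0\le\alpha<\beta\le2$, $\zeta>0$ and $\eta\in(0,1)$.

a) We have $\limsup_n\cR_n((1+\eta)r_n)<p$. In Case 2 the limit is $0$.

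b) We have $\liminf_n\cR_n((1-\eta)r_n)>p$. In Case 2 the lower limit is at least $1/2$. This remains true if the supremum in $\cR_n$ is restricted to symmetric $G$ and to $\sigma$ in any nondegenerate subinterval of $\Theta$.
\end{theorem}

\begin{corollary}\label{c:eff}
The following are equivalent.

(i) $n\Delta_n^{2(\beta-\alpha)/\beta}\to0$.

(ii) There are estimators such that $\sqrt n(\widehat\sigma_n-\sigma)$ converges in law to $N(0,\sigma^2/\cI(\beta))$, uniformly in $\sigma\in\Theta$ and $G\in\cG(\zeta,\alpha)$.
\end{corollary}

\begin{remark}
In both cases $r_n\asymp\bar r_n$, so the estimator of Theorem \ref{t:ad} is rate optimal on all the classes at once. This answers the questions in Remarks 7 and 8 of \cite{AJ}. For $\alpha>0$ the first exponent in (\ref{old}) is not optimal, and the second bound in (\ref{old}) can be improved exactly when $n\eps_n^2\to\infty$. When $\Delta_n=1/n$, the rate $\sqrt n$ is attainable without symmetry if and only if $\alpha\le\beta/2$, whereas (\ref{old}) requires $\alpha\le2\beta/(4+\beta)$.
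\end{remark}

\begin{remark}
Symmetry of $G$ is of no help, even for the constant. In Case 2 the bound does not depend on $p$. The best estimators then have error at most $(1+o(1))r_n$ with probability tending to one, while two models whose volatilities differ by $(2-o(1))r_n$ cannot be told apart.
\end{remark}

\begin{remark}
The factor $\Lambda$ can be understood as follows. The noise in $\log|\widehat\varphi_n(U)|$ is about $e^{U^\beta/2}/\sqrt n$, and it reaches the size $\eps$ of the bias at $U^\beta=L$. When $\beta=2$ and $\eps$ is small, few observations fall far from the center. One can then afford a function $f$ which is very large there, and in exchange oscillates faster near the center. The obstacle problem measures this gain. Heavy tails rule it out when $\beta<2$.
\end{remark}

\subsection{Some preliminaries.}

Let $q(x)=(1+|x|)^{-3}$, which is a probability density. For $M\in[0,\infty]$ we put
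\begin{equation}\label{hstar}
h^*=\begin{cases}h&\text{if }\beta<2,\\h+e^{-M}q&\text{if }\beta=2,\end{cases}\qquad
s^*(\mu)=2\inf_{b\in\R}\|f_\mu-b\|_{L^2(h^*)}.
\end{equation}
Thus $s^*=s$ when $M=\infty$. The first lemma shows that a variance of order $e^L$ forces $K_\mu$ to be almost band-limited.

\begin{lemma}\label{l:band}
Consider any sequences $L\to\infty$ and $M\in[0,\infty]$, indexed by $n$, with $M/L\to m\in[0,\infty]$. If $\mu_n\in\cM$ and $s^*(\mu_n)\le e^{L/2+o(L)}$, then
\[
\liminf_n\ (\Lambda_\beta(m)L)^{1-\alpha/\beta}B(K_{\mu_n})\ge\kappa.
\]
\end{lemma}

\begin{proof}
Put $U=(\Lambda_\beta(m)L)^{1/\beta}$ and $K_n=U^\beta K_{\mu_n}(\cdot/U)$. Then $DK_n=1$ and $B(K_n)=U^{\beta-\alpha}B(K_{\mu_n})$. We may assume that $B(K_n)\to\kappa'<\infty$, so that $|K_n(x)|\le C|x|^\alpha$. Subtracting a constant from $f_{\mu_n}$, we get $f$ with $\|f\|_{L^2(h^*)}\le e^{L/2+o(L)}$ and $K_{\mu_n}=(f*h)(0)-f*h$. We first show that a subsequence of $K_n$ converges, locally in $C^2$, to a function $K$ whose distributional Fourier transform is supported in $[-1,1]$.

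1) Suppose $\beta<2$. Let $\eta>0$, and let $\Gamma$ be an even Schwartz function with $\widehat\Gamma=1$ for $|u|\le1+\eta$ and $\widehat\Gamma=0$ for $|u|\ge1+2\eta$. Then
\[
(K_n-K_n*\Gamma)(x)=-U^\beta(f*k_n)(x/U),\qquad\widehat k_n(u)=e^{-|u|^\beta/2}\big(1-\widehat\Gamma(u/U)\big).
\]
Fourier inversion gives $(1+x^4)|k_n^{(j)}(x)|\le e^{-(1+\eta)^\beta L/2+o(L)}$ for $j\le2$. Since $h\ge cq$, the Cauchy--Schwarz inequality yields $|(f*k_n)^{(j)}(x)|\le e^{-cL}(1+|x|)^{3/2}$ for large $n$. So $K_n-K_n*\Gamma\to0$ locally in $C^2$. The derivatives of $K_n*\Gamma$ of any order are locally bounded, uniformly in $n$, so a subsequence of $K_n$ converges locally in $C^2$. Its limit satisfies $K=K*\Gamma$ for every $\eta$, which proves the claim.

2) Suppose $\beta=2$. We have $|h(z-t)|=e^{y^2/2}h(x-t)$, and
\[
\int\frac{h(x-t)^2}{h(t)}\,dt=e^{x^2},\qquad\int\frac{h(x-t)^2}{q(t)}\,dt\le C(1+|x|)^3.
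\]
Applying the Cauchy--Schwarz inequality with each of the two parts of $h^*$, we get
\[
|K_{\mu_n}(z)|\le(1+|x|)^{3/2}\exp\Big(\tfrac12\big(L+y^2+(x^2\wedge M)\big)+o(L)\Big),
\]
uniformly in $z\in\mathbb C$. Choose $A\ge1$ with $|K_n(x)|\le A(1+x^2)$ on $\R$. For $\Im w\ge0$ put
\[
v_n(w)=\frac1L\log^+\frac{|K_n(z)|}{A|z+i|^2},\qquad z=U\sqrt L\,w=\sqrt{\Lambda(m)}\,Lw.
\]
This function is continuous and subharmonic, vanishes on $\R$, and is at most $Q_m+o(1)$ uniformly. As $Q_m\ge1/2$, we have $v_n/(1+o(1))\in\cV_m$. Lemma \ref{l:Lam}(a) now gives $|K_n(z)|\le A|z+i|^2e^{(1+o(1))y}$, locally uniformly in $\{y\ge0\}$. Since $K_n$ is even, Montel's theorem provides an entire limit with $|K(z)|\le A(1+|z|)^2e^{|y|}$. The claim follows from the Paley--Wiener--Schwartz theorem.

3) In both cases $K$ is even, $K(0)=0$ and $B(K)\le\kappa'$. Also $DK=1$; for $\beta<2$ this follows by dominated convergence from $|K_n(x)|\le C(x^2\wedge|x|^\alpha)$. Take an even Schwartz function $\gamma$ with $0\le\gamma\le1=\gamma(0)$ and $\widehat\gamma$ supported in $[-1,1]$. The function $K^\eta=\gamma(\eta\,\cdot)K$ is integrable, vanishes at $0$, and has spectrum in $[-1-\eta,1+\eta]$. So it equals $K_\mu$ for a signed measure $\mu$ on $[0,1+\eta]$. Moreover $B(K^\eta)\le\kappa'$, and $DK^\eta\to1$ as $\eta\to0$. Rescaling gives $\kappa\le(1+\eta)^{\beta-\alpha}\kappa'/DK^\eta$, whence $\kappa\le\kappa'$.
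\end{proof}

The next lemma is a converse for $\beta=2$. It rests on H\"ormander's theorem \cite[Theorem 4.4.2]{Hor}, which in one variable reads as follows: if $\psi$ is subharmonic on $\mathbb C$ and $\int|\Xi|^2e^{-\psi}<\infty$, then $\bar\partial R=\Xi$ has a solution with
\[
\int|R|^2e^{-\psi}(1+|w|^2)^{-2}\le\int|\Xi|^2e^{-\psi}.
\]

\begin{lemma}\label{l:ker}
Let $\beta=2$, $0<m<\infty$ and $0<\lambda<\sqrt{\Lambda(m)}$. Let $\mu\in\cM$ be supported in $[0,1]$, and put $U=\lambda\sqrt L$. There are $c,C>0$ such that, for all large $L$, there is an even continuous real function $f$ with
\begin{equation}\label{fb}
\|f\|_\infty^2\le e^{(1+m-c)L},\qquad\E f(W_1)^2\le e^{(1-c)L},
\end{equation}
for which $g=f*h$ satisfies
\begin{equation}\label{gb}
\|g\|_{C^4}\le L^C,\qquad\|g-\gamma\,K_\mu(U\cdot)\|_{C^2}\le e^{-cL}.
\end{equation}
Here $\gamma$ is a smooth even function with $0\le\gamma\le1=\gamma(0)$.
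\end{lemma}

\begin{proof}
1) Write $w=x+iy$. By (\ref{Lam}) there are $\eta,r\in(0,1)$ and $v\in(1-\eta)\cV_m$ such that $v(w)\ge(\lambda+\eta)y$ for $|w|\le2r$, $y\ge0$. Extend $v$ by $v(\bar w)=v(w)$. The extension is subharmonic on $\mathbb C$, because it is nonnegative and vanishes on $\R$. The maximum principle in a strip gives $v\le(1+m/2)|y|$ for $|y|\le1$. Let $v^*(w)$ be the maximum of $v$ on the disc $D_w$ of center $w$ and radius $1/L$. Then
\begin{equation}\label{vs}
Lv^*(w)\le(1-\eta)LQ_m(w)+C(1+|y|),\qquad Lv^*(w)\le C\quad\text{if }|y|\le1/L.
\end{equation}

Put $\tau=\eta/(4r)$ and $H(w)=K_\mu(\lambda Lw)e^{-\tau Lw^2}$. For $|w|\le2r$ we have $2\tau y^2\le\eta|y|$, so
\[
|H(w)|\le Ce^{L(\lambda|y|+2\tau y^2-\tau|w|^2)}\le Ce^{Lv(w)-\tau L|w|^2}.
\]
Let $\chi$ be a smooth radial function with values in $[0,1]$, equal to $1$ for $|w|\le r$ and to $0$ for $|w|\ge2r$. Then $\Xi=H\bar\partial\chi$ has compact support, and $|\Xi|\le Ce^{Lv-\tau r^2L}$. Let $R$ be given by H\"ormander's theorem with $\psi=2Lv$. The function $\chi H-R$ is entire, so $R$ is smooth. Averaging the Cauchy--Pompeiu formula over radii gives
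\begin{equation}\label{Rb}
|R(w)|\le CL\|R\|_{L^2(D_w)}+\frac CL\sup_{D_w}|\Xi|\le CL(1+|w|^2)e^{Lv^*(w)-\tau r^2L}.
\end{equation}

2) Put $k(w)=(\sin w/w)^2$ and $E=(\chi H-R)k$. Since $(1+|w|^2)|k(w)|\le Ce^{2|y|}$, the entire function $E$ satisfies
\begin{equation}\label{Eb}
|E(w)|\le CL\,e^{Lv^*(w)+2|y|}.
\end{equation}
By (\ref{vs}) and Cauchy's inequalities, $\|E\|_{C^4}\le CL^5$ on $\R$. The same bound holds for $\chi Hk$. By (\ref{Rb}), their difference is at most $CLe^{-\tau r^2L}$ on $\R$. The Landau--Kolmogorov inequality then gives $\|E-\chi Hk\|_{C^2}\le e^{-cL}$.

On $\R$ the function $\chi Hk$ is real and even, and the bounds (\ref{vs}) are symmetric. So we may replace $E(w)$ by the average of $E(\pm w)$ and $\overline{E(\pm\bar w)}$, and assume that $E$ is even and real on $\R$. Put $g(z)=E(z/\sqrt L)$ and $\gamma(x)=(\chi k)(x/\sqrt L)e^{-\tau x^2}$. Then (\ref{gb}) holds, and (\ref{vs}) and (\ref{Eb}) give
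\begin{equation}\label{gc}
|g(x+iy)|\le CL\exp\Big(\frac{1-\eta}2\big(L+(x^2\wedge mL)\big)+\frac{1-\eta/2}2\,y^2\Big).
\end{equation}

3) Let $N,N'$ be independent standard normal variables, and put $f(t)=\E g(t+iN')$. This function is real, even and continuous. The law of $N+iN'$ is rotation invariant, so the mean value property gives $(f*h)(x)=\E g(x+N+iN')=g(x)$. By (\ref{gc}) the line of integration can be shifted, and for every real $x$,
\[
f(t)=\frac1{\sqrt{2\pi}}\int g(x+iy)\,e^{(x+iy-t)^2/2}\,dy.
\]
The choice $x=t$ gives $|f(t)|\le CLe^{(1-\eta)(1+m)L/2}$. The choice $x=t/2$ gives $|f(t)|\le CLe^{(1-\eta)L/2+(2-\eta)t^2/8}$. These two bounds imply (\ref{fb}).
\end{proof}

Our last lemma produces the least favorable pair of models.

\begin{lemma}\label{l:dual}
Let $a>0$, $\lambda\ge0$ and $0<\tau\le\inf_{\mu\in\cM}(a\,s^*(\mu)+\lambda B(K_\mu))$. There are $\nu_0,\nu_1\in\lambda\cN$ and an even function $\ell$, with $\int\ell h^*=0$ and $\int\ell^2h^*\le1$, such that for all $u\in\R$,
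\begin{equation}\label{dual}
\tau|u|^\beta+\int(1-\cos ux)\,(\nu_1-\nu_0)(dx)=2a\,e^{|u|^\beta/2}\int\cos(ux)\,\ell(x)h^*(x)\,dx.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal D$ be the space of signed measures with a smooth density compactly supported in $(0,\infty)$. For $\mu\in\mathcal D$, the function $K_\mu$ extends continuously to $\infty$, with value $\mu((0,\infty))$. Let $\mathcal C$ be the set of triples $(\ell,\nu_0,\nu_1)$, where $\ell$ is as in the statement and the $\nu_i$ are measures on $(0,\infty]$ with $\nu_i((t,\infty])\le\lambda t^{-\alpha}$. This set is convex, and it is compact for the weak topology on $\ell$ and the vague topology on the $\nu_i$. The function
\[
\Psi(\mu;\ell,\nu_0,\nu_1)=2a\int f_\mu\ell h^*+\int K_\mu\,d(\nu_0-\nu_1)
\]
is linear in $\mu$ and affine on $\mathcal C$. It is continuous on $\mathcal C$, because $K_\mu(x)=O(x^2)$ at $0$ and $\alpha<2$. Its maximum over $\mathcal C$ is at least $a\,s^*(\mu)+\lambda B(K_\mu)$.

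By the minimax theorem \cite{Fan}, some triple has $\Psi\ge\tau$ on the whole hyperplane $\mathcal D\cap\cM$. A linear form bounded below on a hyperplane is constant on it. So $\Psi=\tau'\int u^\beta d\mu$ on $\mathcal D$ for some $\tau'\ge\tau$, and multiplying the triple by $\tau/\tau'$ we may assume that $\tau'=\tau$. This gives (\ref{dual}) for $u>0$, with the extra term $(\nu_1-\nu_0)(\{\infty\})$ on the left. Letting $u\to0$ shows that this term is zero. It remains to discard the masses at $\infty$ and to symmetrize the $\nu_i$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}(a).}\label{ss:up}

We may argue along subsequences, so in Case 2 we assume that $M/L\to m\in[0,\infty]$. By Theorem \ref{t:ad}, $S-\sigma\to0$ in probability, uniformly. Also $\widehat\sigma_n-\sigma=(\sigma/\beta+o(1))(\widehat\theta-\theta)$ when $\theta$ and $\widehat\theta$ tend to $1$. After conditioning, it is therefore enough to consider a deterministic sequence of reduced models (\ref{red}) with $\theta\to1$. In Case 2 we then have $n\eps^2\asymp e^L$ and $\eps\wedge1\asymp e^{-M}$. The proof has four steps.

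1) We first expand (\ref{spec}). Put $V=\widehat\varphi_n/\varphi-1$, and suppose that $|\varphi(u)|\ge2/n$. Distinguishing the cases $|V(u)|\le1/2$ and $|V(u)|>1/2$, we see that at the point $u$,
\[
\big|\log(|\widehat\varphi_n|\vee n^{-1})-\log|\varphi|-\Re V\big|\le C|V|^2\log n.
\]
Let $\underline\varphi$ be the minimum of $|\varphi|$ on the support of $\mu$. If $\underline\varphi\ge2/n$, then (\ref{cf}) gives
\begin{equation}\label{exp}
\widehat\theta(\mu)-\theta=b(\mu)-2\int\Re V\,d\mu+R_n,\qquad\E|R_n|\le\frac{C\|\mu\|\log n}{n\,\underline\varphi^2},
\end{equation}
where $\|\mu\|$ is the total variation norm and $b(\mu)=2\int K_\mu d\nu-\eps(B^+-B^-)(K_\mu)$.

2) Consider Case 1, so that $\eps\to0$ and $T\to\infty$, and fix $\mu$. By (\ref{bias}), $|b(\mu)|\le\eps(B(K_\mu)+o(1))$. The estimator is invariant under translation of the data, so we may take the drift to be $0$. Then $\xi_j$ converges in law to $W_1$, and $\varphi(u)\to e^{-|u|^\beta/2}$ locally uniformly. The variable $\int\Re V\,d\mu$ is the centered empirical mean of the function $x\mapsto\int\Re(e^{iux}/\varphi(u))\mu(du)$, which converges uniformly to $f_\mu$. By Lindeberg's theorem and (\ref{exp}),
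\begin{equation}\label{clt}
\sqrt n\,\big(\widehat\theta(\mu)-\theta-b(\mu)\big)\ \xrightarrow{\ \mathcal L\ }\ N(0,s(\mu)^2).
\end{equation}
The number $\lambda=\sqrt n\,\eps$ is known and stays in a compact set. By Lemma \ref{l:om}(b) and compactness, we can choose $\mu$ in a fixed finite subset of $\cM$ so that $z_ps(\mu)+\lambda B(K_\mu)\le(1+\eta/4)\,\omega(z_p,\lambda)$. For either sign, (\ref{clt}) then gives
\[
\limsup_n\PP\Big(\pm(\widehat\theta(\mu)-\theta)>(1+3\eta/4)\,\omega(z_p/\sqrt n,\eps)\Big)\le\Phi\big(-(1+\eta/4)z_p\big)<p.
\]
This proves (a) in Case 1.

3) Consider Case 2, with $\beta<2$ or $m=0$, so that $\Lambda_\beta(m)=1$. Let $\eta'>0$ be small. Choose $\mu\in\cM$ supported in $[0,1]$ with $B(K_\mu)\le(1+\eta')\kappa$, and put $U^\beta=(1-\eta')L$. Let $\mu_U\in\cM$ be $U^{-\beta}$ times the image of $\mu$ under $u\mapsto Uu$. Then $K_{\mu_U}=U^{-\beta}K_\mu(U\cdot)$, and (\ref{bias}) gives
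\[
|b(\mu_U)|\le\eps U^{\alpha-\beta}\big(B(K_\mu)+o(1)\big).
\]
By (\ref{cf}), $\underline\varphi^{-2}\le e^{(1-\eta'/2)L}$ for large $n$. So the second term in (\ref{exp}) is $O(\eps e^{-\eta'L/4})$ in $L^1$. Since $\eps\log n\le CL$, the remainder is $O(\eps Le^{-\eta'L/2})$ in $L^1$. Both are negligible compared with $\eps U^{\alpha-\beta}$, and the result follows by taking $\eta'$ small.

4) Consider finally Case 2 with $\beta=2$ and $m>0$. Let $Z$ be infinitely divisible, with drift $b$, Gaussian variance $v$, L\'evy measure $\nu$ and generator $\mathcal A$. Put $\Sigma=|b|+v+\int(1\wedge x^2)\,d\nu$. Then $\|\mathcal Ag\|_{C^k}\le C\Sigma\|g\|_{C^{k+2}}$, and Dynkin's formula gives
\begin{equation}\label{dyn}
|\E g(Z)-g(0)|\le C\Sigma\|g\|_{C^2},\qquad|\E g(Z)-g(0)-\mathcal Ag(0)|\le C\Sigma^2\|g\|_{C^4}.
\end{equation}

By Lemma \ref{l:Lam}(b) we can choose $m'\in(0,m)$ and $\lambda^2<\Lambda(m')$, with $\lambda^2$ as close to $\Lambda(m)$ as we wish. Then $\eps\le Ce^{-m'L}$. Take $\mu$ as in step 3, and let $f,g,U$ be given by Lemma \ref{l:ker} with $m'$ in place of $m$.

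In this step we take $n_0=\lfloor n/2\rfloor$ and $S^2=\widetilde\theta_{n_0}-\sqrt L\,\eps_n$. Before dividing the remaining $\xi_j$ by $S$, we subtract from them the median of $\xi_1,\dots,\xi_{n_0}$. Theorem \ref{t:ad} gives $\widetilde\theta_{n_0}-\sigma^2=O_P(\eps_n)$. By the first bound in (\ref{dyn}), the distribution function of $\xi_1$ minus its drift is within $C\eps_n$ of $\Phi(\cdot/\sigma)$. Hence the median differs from the drift by $O_P(\eps_n)$. Division by $S$ moves the truncation level, which changes the drift by a further $O(\eps_n)$. So with probability tending to one, uniformly, the reduced model has $1\le\theta\le1+L\eps$ and a drift of modulus at most $L\eps$.

We may thus write $\xi_j$, in law, as $W_1+Z$, where $Z$ is independent of $W_1$ and has $v=\theta-1$ and $\Sigma\le CL\eps$. Since $g$ is even, (\ref{gb}) and (\ref{dyn}) give
\[
\E f(\xi_j)-g(0)=\frac{\theta-1}2\,g''(0)+\int\gamma(x)K_\mu(Ux)\,\nu(dx)+O(\eps e^{-cL})+O(L^C\eps^2),
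\]
with $g''(0)=U^2+o(1)$. The measure $\gamma\nu$ satisfies (\ref{tail}). By (\ref{bias}), the estimator (\ref{ker}) therefore has
\[
|\E\widehat\theta-\theta|\le\eps U^{\alpha-2}\big(B(K_\mu)+o(1)\big).
\]
To bound the variance, apply the first bound in (\ref{dyn}) to $f^2*h$, whose $C^2$ norm is at most $C\|f\|_\infty^2$. With (\ref{fb}) this gives
\[
\E f(\xi_j)^2\le e^{(1-c)L}+CL\eps\,e^{(1+m'-c)L}\le CLe^{(1-c)L}.
\]
Hence $\operatorname{Var}\widehat\theta\le CL\eps^2e^{-cL}$, which is negligible. Since $U^2=\lambda^2L$, the proof of (a) is complete.

\subsection{Proof of Theorem \ref{t:main}(b) and of Corollary \ref{c:eff}.}

1) Fix $\sigma_0$ in the interior of the given subinterval, divide the $\xi_j$ by $\sigma_0$, and put $\eps=\eps_n\sigma_0^{-\alpha}$. Every L\'evy measure in $\eps\cN$, with zero drift, then corresponds to a symmetric $G\in\cG(\zeta,\alpha)$. We argue along subsequences. In Case 1 we assume that $\sqrt n\,\eps\to\lambda_0$, and take
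\[
h^*=h,\qquad(a,\lambda)=(1-\eta/2)\,(z_p,\lambda_0)/\sqrt n,\qquad\tau=\omega(a,\lambda).
\]
By homogeneity, Lemma \ref{l:dual} then holds with a function $\ell$ which does not depend on $n$. In Case 2 we assume that $M/L\to m$, define $h^*$ by (\ref{hstar}), and take
\[
a=\frac1{L\sqrt n},\qquad\lambda=(1-\eta/4)\eps,\qquad\tau=(1-\eta/2)\,\kappa\,\eps\,(\Lambda_\beta(m)L)^{\alpha/\beta-1}.
\]
Lemma \ref{l:dual} applies for large $n$. Otherwise there would be $\mu_n$ with $s^*(\mu_n)\le\tau/a\le CLe^{L/2}$ and $B(K_{\mu_n})\le\tau/\lambda$, contradicting Lemma \ref{l:band}.

Let $J=\delta_0$, except in Case 2 with $\beta=2$, where $J$ is the compound Poisson law with L\'evy density $\frac\eta4(\eps\wedge1)q$. For $t\in[0,1]$, let $R_t$ be the law with characteristic function
\[
\exp\Big(-t\tau|u|^\beta-\int(1-\cos ux)\,\big((1-t)\nu_0+t\nu_1\big)(dx)\Big),
\]
and put $P_t=h*J*R_t$. Since $q(x)dx\in\cN$, for large $n$ this density belongs to our model, with volatility $\sigma_t=\sigma_0(1+2t\tau)^{1/\beta}$. Comparing Fourier transforms and using (\ref{dual}), we find
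\begin{equation}\label{path}
P_t-P_0=\int_0^t\dot P_s\,ds,\qquad\dot P_t=-2a\,(\ell h^*)*J*R_t.
\end{equation}
The map $t\mapsto\dot P_t$ is continuous in $L^1$, because $R_t$ is weakly continuous.

We have $\sigma_1-\sigma_0\sim(2-\eta)r_n(\sigma_0)$ and $r_n(\sigma_1)\sim r_n(\sigma_0)$. Given an estimator, let
\[
A_n=\{\widehat\sigma>\sigma_0+(1-\eta)r_n(\sigma_0)\},\qquad x_n(t)=P_t^{\otimes n}(A_n).
\]
For large $n$, the worst error probability of this estimator at the level $(1-\eta)r_n$ is at least $\max\{x_n(0),1-x_n(1)\}$.

2) In Case 1, let $W^{(j)}$ and $Z^{(j)}$, $j\le n$, be independent with laws $h$ and $R_t$. Put $\Gamma_n=-n^{-1/2}\sum_j\ell(W^{(j)})$. By (\ref{path}),
\[
x_n'(t)=(2-\eta)z_p\,\E\big[\Gamma_n\,1_{A_n}(W^{(1)}+Z^{(1)},\dots,W^{(n)}+Z^{(n)})\big].
\]
For every real $b$, the last expectation is at most $\E(\Gamma_n-b)^++b\,x_n(t)$. The law of $\Gamma_n$ does not depend on $t$. By the central limit theorem it converges, in the Wasserstein distance of order one, to a centered normal law with variance at most $1$. So $\E(\Gamma_n-b)^+\le\E(N-b)^++o(1)$ uniformly in $b$, where $N$ is standard normal. Taking $b=-\Phi^{-1}(x_n(t))$ gives
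\[
x_n'(t)\le(2-\eta)z_p\,\big(\Phi'(\Phi^{-1}(x_n(t)))+o(1)\big),
\]
uniformly in $t$ and in the estimator. If we had $x_n(0)\le p+o(1)$ and $x_n(1)\ge1-p-o(1)$ along a subsequence, integration would give
\[
2z_p=\int_p^{1-p}\frac{dx}{\Phi'(\Phi^{-1}(x))}\le(2-\eta)z_p,
\]
which is false. This proves (b) in Case 1.

3) In Case 2 we have $h^**J\le C\,h*J$. This is trivial for $\beta<2$. For $\beta=2$, note that $q*q\le16q$ and $cq\le h*q\le Cq$. Hence
\[
c(\delta_0+e^{-M}q)\le J\le\delta_0+Ce^{-M}q,
\]
and so $h^**J\le Ch^*\le C'h*J$. By (\ref{path}) and the Cauchy--Schwarz inequality,
\[
\int\frac{\dot P_t^2}{P_t}\le4a^2\int\big((\ell^2h^*)*J*R_t\big)\,\frac{h^**J*R_t}{h*J*R_t}\le Ca^2.
\]
The Fisher information of $n$ observations along the path is thus at most $Cna^2=C/L^2$, and $|x_n'(t)|\le C/L$. Therefore $x_n(1)-x_n(0)\to0$, which proves (b) in Case 2.

4) We turn to the corollary. Suppose (i). Then $\sqrt n\,b(\mu)\to0$ in (\ref{clt}). So for each fixed $\mu$, the law of $\sqrt n(\widehat\sigma_n-\sigma)/\sigma$ converges to $N(0,s(\mu)^2/\beta^2)$, uniformly in $\sigma$ and $G$. By Lemma \ref{l:om}(b) there are $\mu_j$ with $s(\mu_j)^2/\beta^2\to1/\cI(\beta)$. Letting $j=j_n$ tend to infinity slowly enough, we obtain (ii).

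For the converse, note first that $\omega(1,\cdot)$ is unbounded. Otherwise there would be $\mu_n$ with $s(\mu_n)$ bounded and $B(K_{\mu_n})\le e^{-n}$, contradicting Lemma \ref{l:band} with $L=n$ and $M=\infty$. Being concave and nondecreasing, $\omega(1,\cdot)$ is then strictly increasing. If (i) fails, it follows that $r_n(\sigma)\ge(1+c)z_p\sigma/\sqrt{n\cI(\beta)}$ on $\Theta$, along a subsequence in Case 1 or Case 2. Theorem \ref{t:main}(b) then rules out (ii).

\section{Example: Brownian motion on a fixed time interval.}\label{s:ex1}

Take $\beta=2$ and $\Delta_n=1/n$, the sampling scheme of \cite{JR}. Then $n\eps_n^2=\zeta^2n^{\alpha-1}$.

\begin{itemize}
\item If $\alpha<1$, the variance $\sigma^2/2$ of the model without jumps is attained uniformly.
\item If $\alpha=1$, the rate is still $\sqrt n$, but $\sqrt n\,r_n(\sigma)=\frac\sigma2\,\omega(z_p,\zeta/\sigma)$ is strictly larger than the efficient value $z_p\sigma/\sqrt2$.
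\item If $1<\alpha<2$, then
\[
r_n(\sigma)\sim\frac{\kappa(\alpha,2)\,\zeta\,\sigma^{1-\alpha}}2\,\Big(\Lambda\Big(\frac{2-\alpha}{2\alpha-2}\Big)(\alpha-1)\,n\log n\Big)^{-(2-\alpha)/2}.
\]
\end{itemize}

In the last case $\Lambda>1$, and $\Lambda\to4/\pi$ as $\alpha\downarrow1$. The estimators of step 3 in Section \ref{ss:up} stop at the frequency $\sqrt L$, and they give this formula with $\Lambda$ replaced by $1$. The estimators (\ref{ker}) therefore improve on them for every $\alpha\in(1,2)$.

\section{Example: Compound Poisson jumps.}\label{s:ex2}

When $\alpha=0$, the process $Y$ is a drift plus a compound Poisson process with intensity at most $\zeta$ and arbitrary jump law. For $1\le\beta\le2$ we have $\kappa(0,\beta)=2$, attained at $\mu=\delta_1$. This is a form of Bernstein's inequality for fractional derivatives \cite{Liz}, and we recall the short proof.

On $[0,1]$ we can write $(1-t)^\beta=\sum_{j\ge0}c_j\cos(\pi jt)$. One integration by parts shows that $c_j\ge0$, because $(1-t)^{\beta-1}$ is nonnegative and nonincreasing. Evaluating at $t=0$ and $t=1$, we see that the even and the odd coefficients each sum to $1/2$. Hence $u^\beta=-\sum_j(-1)^jc_j(1-\cos\pi ju)$ on $[0,1]$. For $\mu\in\cM$ supported in $[0,1]$, this gives
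\[
1=-\sum_j(-1)^jc_jK_\mu(\pi j)\le\tfrac12\big(\sup K_\mu-\inf K_\mu\big).
\]

Consequently, when $n\Delta_n^2\to\infty$,
\[
r_n(\sigma)\sim\frac{2\sigma\zeta\Delta_n}{\beta\log(n\Delta_n^2)}\quad\text{if }1\le\beta<2,\qquad
r_n(\sigma)\sim\frac{\sigma\zeta\Delta_n}{\Lambda(M_n/L_n)\log(n\Delta_n^2)}\quad\text{if }\beta=2.
\]
In the Brownian case, a fixed step $\Delta$ gives $r_n\sim\sigma\zeta\Delta/\log n$. At the other end, if $\Delta_n=n^{-1/2+o(1)}$, then $r_n\sim\pi\sigma\zeta\Delta_n/(4\log(n\Delta_n^2))$.

\section{Conclusions.}

For the semiparametric model of \cite{AJ}, we have found the minimax accuracy up to a factor $1+o(1)$, for all $\alpha<\beta\le2$ and all sampling steps $\Delta_n\le1$, with no symmetry assumption. The constants are the values of the problems (\ref{omega}) and (\ref{Lam}). We have evaluated them in the cases given above, but we have no closed form for $\kappa$ when $\alpha>0$, or for $\Lambda(m)$ when $0<m<\infty$. The optimal rate is attained without knowledge of $\alpha$ and $\zeta$, whereas our estimators with the optimal constant use both.

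\end{document}
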